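# Generalized Functionals from Random Rays

Claude

*Autonomous unpublished manuscript*

### – A Characterization Theorem in Probability –

**Abstract.** Test and generalized functionals in Gaussian spaces are characterized by the growth of their $S$-transforms along a set of rays of positive Gaussian probability. For each value of this probability, the optimal localization in the Fock scale is determined.

## 1. Introduction

Generalized functionals of white noise are usually constructed by writing down a candidate for the $S$-transform and appealing to a characterization theorem, such as that of Potthoff and Streit [13]. Its general form is due to Kondratiev, Leukert, Potthoff, Streit and Westerkamp [9, Theorem 11]. A function $F$ on a nuclear space $\mathcal N$ is the $S$-transform of an element of $(\mathcal N)^*$ if and only if it is a *$U$-functional*. This means that $F$ has an entire extension along every real affine line, and that for some $C,K,p$,
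$$|F(zf)|\le C\exp(K|z|^2|f|_p^2)\qquad\text{for all } f\in\mathcal N,\ z\in\mathbb C.\tag{1}$$

Later work went in two directions. Asai, Kubo and Kuo [1], among others, replaced the exponential in (1) by general growth functions. Grothaus, Müller and Nonnenmacher [7], refining [6], characterized the individual Hilbert spaces of the scale. Their condition is a bound for the integrals of $|F|^2$ against finite dimensional complex Gaussian measures (see also [3]). These criteria require either a supremum or a second moment over the directions $f$.

The present article has three aims.

1. We show that neither is needed. It suffices that $\sup_{|z|<r}|F(zf)|\le Ce^{Kr^2}$ holds with some fixed probability $\delta>0$ when $f$ is a standard Gaussian direction for the norm $|\cdot|_p$. The good directions may form an arbitrary set, which may change with $r$. Along the other directions we assume no bound, and not even an entire extension.

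2. We find the exact localization. Let $g$ be a standard normal variable and write $\delta=\mathbb P(|g|\le a)$. Then $S^{-1}F$ lies in $\Gamma_{-q}(\mathcal H_{-p})$, with the same index $p$, whenever
$$2^q>\frac{8K}{a^2}.$$
For every $\delta\in(0,1)$ the conclusion can fail at equality.

3. We derive corresponding statements for test functionals, for square integrability, for sequences and for integrals.

In $\mathbb C^d$ it is classical that the growth of an entire function is controlled by its growth along a non-pluripolar family of lines. See Sibony and Wong [16], and Bergh and Sigurdsson [2], who also describe Siciak's results. For growth questions in infinite dimensions see [8]. The estimates in [2], [16] concern supremum norms, and their constants involve a capacity of the family of lines. Here we need Hilbert–Schmidt norms, with constants that depend only on the probability of the family. The dimension-free inequality of Carbery and Wright [4] bounds the $n$-th kernel only with an additional factor of order $n^{n/2}$, which is too large for $(\mathcal N)^*$. We obtain the required estimate by combining the capacity of subsets of the circle with the Wehrl-type inequality of Lieb and Solovej [10].

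Section 2 fixes the notation and proves this estimate. Section 3 contains the characterization theorems and the proof of optimality. Section 4 gives three consequences.

## 2. Preliminaries

### 2.1 Second Quantized Spaces

We use the setting of [9]. Thus $\mathcal N=\bigcap_{p\ge0}\mathcal H_p$ is a real nuclear countably Hilbert space with increasing compatible norms $|\cdot|_p$. We put $\mathcal H=\mathcal H_0$ and denote the dual of $\mathcal H_p$ by $\mathcal H_{-p}$. The space $\mathcal N$ is dense in every $\mathcal H_p$, $p\in\mathbb Z$. For each $p\ge0$ there is $p'>p$ such that the embeddings $\mathcal H_{p'}\to\mathcal H_p$ and $\mathcal H_{-p}\to\mathcal H_{-p'}$ are Hilbert–Schmidt.

For $p\in\mathbb Z$ and *real* $q$, the space $\Gamma_q(\mathcal H_p)$ consists of the sequences $\Phi=(\Phi^{(n)})$, $\Phi^{(n)}\in\mathcal H_{\mathbb C,p}^{\hat\otimes n}$, with
$$\|\Phi\|_{p,q}^2=\sum_{n=0}^\infty n!\,2^{nq}\,|\Phi^{(n)}|_p^2<\infty.$$
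The intersection of these spaces is $(\mathcal N)$, and their union is $(\mathcal N)^*$. The space $\Gamma_0(\mathcal H)$ is identified with the Gaussian space $(L^2)$. Note that $|\Phi^{(n)}|_{-p}$ is the Hilbert–Schmidt norm of $\Phi^{(n)}$ as an $n$-linear form on $\mathcal H_p$.

The $S$-transform is the pairing with the exponential vectors, which are total in $(\mathcal N)$:
$$S\Phi(f)=\sum_n\langle\Phi^{(n)},f^{\otimes n}\rangle .$$
By Schwarz' inequality, $S\Phi$ is entire on $\mathcal N_{\mathbb C}$ and
$$|S\Phi(zf)|\le\|\Phi\|_{-p,-q}\exp\big(2^{q-1}|z|^2|f|_p^2\big).\tag{2}$$

### 2.2 Ray-Analytic Functions

The following hypothesis is modelled on Forelli's theorem [5].

**Definition 1.** *A function $F:\mathcal N\to\mathbb C$ is called **ray-analytic** if for all $f,h\in\mathcal N$ the function $\lambda\mapsto F(\lambda f)$ is real analytic on $\mathbb R$, and $(s,t)\mapsto F(sf+th)$ is $C^\infty$ near the origin of $\mathbb R^2$.*

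A function on $\mathbb R^2$ with an entire extension in each variable separately extends to an entire function on $\mathbb C^2$ (see [17] and [9, Proposition 5]). Hence every $U$-functional is ray-analytic. For ray-analytic $F$ put
$$P_n(f)=\frac1{n!}\frac{d^n}{d\lambda^n}F(\lambda f)\Big|_{\lambda=0}.$$
The next lemma uses standard arguments on polynomials that go back to Mazur and Orlicz [11].

**Lemma 2.** *Let $F$ be ray-analytic.*

*(a) For each $n\ge1$ there is a unique symmetric $n$-linear form $L_n:\mathcal N^n\to\mathbb C$ with $P_n(f)=L_n(f,\dots,f)$.*

*(b) If $F$ is Borel measurable, there is $p_0\ge0$ such that every $L_n$ is continuous for $|\cdot|_{p_0}$.*

*Proof.* (a) By the chain rule, $P_n(sf+th)$ is a homogeneous polynomial of degree $n$ in $(s,t)$. So on a finite dimensional subspace, $P_n$ is a polynomial of degree at most $n$ in each coordinate separately. By Lagrange interpolation it is a polynomial there, and it is $n$-homogeneous. Polarization gives $L_n$ on each such subspace, and these forms are consistent by uniqueness.

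(b) Each $P_n$ is a pointwise limit of difference quotients, hence Borel. The Borel sets
$$A_k=\{f:\ |P_n(f)|\le k^n\text{ for all }n\ge1\}$$
cover $\mathcal N$. By Baire's theorem, some $A_k$ is comeagre in a set $f_0+2B$, where $B=\{f\in\mathcal N:|f|_{p_0}<\varepsilon\}$. Given $h\in B$ and $n\ge1$, we can therefore choose $f\in f_0+B$ with $f+jh/n\in A_k$ for $0\le j\le n$. Then
$$\frac{n!}{n^n}|P_n(h)|=\Big|\sum_{j=0}^n(-1)^{n-j}\binom nj P_n(f+jh/n)\Big|\le(2k)^n.$$
Thus $P_n$ is bounded on $B$, and polarization proves the claim. ∎

For $r>0$ we define the maximum modulus along the ray through $f$ by
$$M_F(f,r)=\sup_{|z|<r}\Big|\sum_{n=0}^\infty P_n(f)z^n\Big|,$$
with the value $+\infty$ if the radius of convergence is less than $r$. By Lemma 2(a), this is a Borel function of $f$ on each finite dimensional subspace. Cauchy's inequality gives
$$|P_n(f)|\,r^n\le M_F(f,r),\qquad n\ge0.\tag{3}$$

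### 2.3 Homogeneous Polynomials of a Gaussian Vector

Let $L$ be a complex valued symmetric $n$-linear form on $\mathbb R^d$, $n\ge1$, extended multilinearly to $\mathbb C^d$. With an orthonormal basis $(e_k)$ of $\mathbb R^d$, put
$$P(x)=L(x,\dots,x),\qquad |L|^2=\sum_{k_1,\dots,k_n}|L(e_{k_1},\dots,e_{k_n})|^2.$$
Throughout the paper,
$$G(a)=\mathbb P(|g|\le a)=\sqrt{2/\pi}\int_0^ae^{-x^2/2}\,dx .$$

We quote two results. A compact subset of the unit circle with arc length $\ell$ has logarithmic capacity at least $\sin(\ell/4)$. Also, the maximum modulus of a monic polynomial of degree $n$ on a compact set is at least the $n$-th power of the capacity of that set [15, Theorems 5.3.2 and 5.5.4]. Together these give the following.

**Proposition 3.** *Let $u(w)=cw^n+\dots$ be a polynomial of degree at most $n$. Let $E$ be a nonempty compact subset of the unit circle with arc length $2\pi\alpha$. Then $\max_E|u|\ge|c|\sin^n(\pi\alpha/2)$.*

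The second result is the case of pure states in [10, Theorem 2.1].

**Proposition 4** (Lieb–Solovej). *Let $|L|=1$, and let $U$ be uniformly distributed on the unit sphere of $\mathbb C^d$. For every convex $\phi:[0,1]\to\mathbb R$,*
$$\mathbb E\,\phi(|P(U)|^2)\le\mathbb E\,\phi(|U_1|^{2n}).$$

We transfer this to real Gaussian vectors by a rotation familiar from the work of Maurey and Pisier [12].

**Lemma 5.** *Let $X$ be a standard Gaussian vector in $\mathbb R^d$, and let $L\neq0$. For all $t>0$,*
$$\mathbb P\big(|P(X)|\le t^n|L|\big)\le(1+n^{-1/2})\,G(2t).\tag{4}$$

*Proof.* We may assume $|L|=1$. Let $Y$ be an independent copy of $X$, and put $Z=X+iY$. Define a nonincreasing function $h$ by
$$h(s)=1\quad(0\le s\le1),\qquad h(s)=\frac2\pi\arcsin\big(s^{-1/(2n)}\big)\quad(s\ge1).$$

*Step 1: passage to the complex vector.* For every $\theta$, the vector
$$X_\theta=\operatorname{Re}(e^{-i\theta}Z)=\tfrac12e^{i\theta}\big(e^{-2i\theta}Z+\bar Z\big)$$
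is standard Gaussian. By homogeneity, $|P(X_\theta)|=|u(e^{-2i\theta})|$, where
$$u(w)=2^{-n}P(wZ+\bar Z)=2^{-n}P(Z)\,w^n+\dots$$
Let $\alpha$ be the proportion of $\theta\in[0,2\pi]$ for which $|P(X_\theta)|\le t^n$. It equals the normalized arc length of $\{|w|=1:|u(w)|\le t^n\}$. Proposition 3 gives $|P(Z)|\sin^n(\pi\alpha/2)\le(2t)^n$, that is, $\alpha\le h((2t)^{-2n}|P(Z)|^2)$. By Fubini's theorem,
$$\mathbb P(|P(X)|\le t^n)=\mathbb E\,\alpha\le\mathbb E\,h\big((2t)^{-2n}|P(Z)|^2\big).\tag{5}$$

*Step 2: a convex substitute for $h$.* Put $\tilde h(s)=h(1+s)$ for $s\ge0$. This function is convex, because $(1+s)^{-1/(2n)}$ is convex and $\arcsin$ is convex and increasing on $[0,1]$. We claim that
$$h(2)\,h(s)\le\tilde h(s)\le h(s).\tag{6}$$
Monotonicity gives the right inequality, and also the left one for $s\le1$.

For $s\ge1$, write $\frac2\pi\arcsin x=\sum_jc_jx^j$, where $c_j\ge0$ and $\sum_j c_j=1$. For $x,y\in[0,1]$ the sequences $x^j$ and $y^j$ are nonincreasing, so Chebyshev's sum inequality gives
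$$\sum_j c_j(xy)^j\ge\Big(\sum_j c_jx^j\Big)\Big(\sum_j c_jy^j\Big).$$
Hence $\tilde h(s)\ge h(2s)\ge h(2)h(s)$, which proves (6).

*Step 3: comparison with one coordinate.* Write $Z=|Z|U$, where $U$ is uniform on the complex unit sphere and independent of $|Z|$. Conditionally on $|Z|$, apply Proposition 4 to $\phi(s)=\tilde h((|Z|/2t)^{2n}s)$. With (5) and (6) this yields
$$h(2)\,\mathbb P(|P(X)|\le t^n)\le\mathbb E\,\tilde h\big(|Z_1/2t|^{2n}\big)\le\mathbb E\,h\big(|Z_1/2t|^{2n}\big).$$
Now $h(|Z_1/2t|^{2n})$ is exactly the proportion of $\theta$ for which $|\operatorname{Re}(e^{-i\theta}Z_1)|\le2t$. So the last expectation equals $G(2t)$.

It remains to check that $1/h(2)\le1+n^{-1/2}$, or equivalently $1-h(2)\le1/(1+\sqrt n)$. For $n=1$ we have $h(2)=1/2$. For $n\ge2$, the inequality $\cos x\le e^{-x^2/2}$ on $[0,\pi/2]$ gives
$$1-h(2)=\frac2\pi\arccos 2^{-1/(2n)}\le\frac2\pi\sqrt{\frac{\log2}{n}}\le\frac{0.54}{\sqrt n}\le\frac1{1+\sqrt n}.\qquad∎$$

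## 3. Weak $U$-Functionals and the Characterization Theorems

The letters $V,V_0$ always denote finite dimensional subspaces of $\mathcal N$. For $p\in\mathbb Z$, let $\gamma_{p,V}$ be the standard Gaussian measure of the Euclidean space $(V,|\cdot|_p)$.

**Definition 6.** *Let $p\in\mathbb Z$, $0<\delta<1$ and $C,K>0$. A ray-analytic function $F$ is a **weak $U$-functional** with parameters $(p,\delta,C,K)$ if for every $r>0$ and every $V_0$ there is $V\supset V_0$ with*
$$\gamma_{p,V}\big\{f\in V:\ M_F(f,r)\le Ce^{Kr^2}\big\}\ge\delta.\tag{7}$$

No continuity or measurability of $F$ on $\mathcal N$ is assumed. For $\delta=1/2$, condition (7) concerns only the median of the maximum modulus. Given $\delta$, we define $a$ and $a_n$ by
$$G(a)=\delta,\qquad G(a_n)=\frac{\delta}{1+n^{-1/2}},$$
so that $0<a_n\uparrow a$.

**Lemma 7.** *Let $F$ be ray-analytic, with entire extensions along rays that satisfy (1) for some $p\in\mathbb Z$. Let the embedding $\iota:\mathcal H_{p'}\to\mathcal H_p$ be Hilbert–Schmidt. Then $F$ is a weak $U$-functional with parameters $(p',\frac12,C,2K\|\iota\|_{\rm HS}^2)$. In particular, every $U$-functional is a weak $U$-functional.*

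*Proof.* For every $V$ we have $\int|f|_p^2\,d\gamma_{p',V}\le\|\iota\|_{\rm HS}^2$. By Markov's inequality, $|f|_p^2\le2\|\iota\|^2_{\rm HS}$ with probability at least $1/2$. ∎

The next lemma is a Cauchy inequality in which a quantile controls a Hilbert–Schmidt norm.

**Lemma 8.** *Let $F$ be ray-analytic and $r,B>0$. Suppose that every $V_0$ is contained in some $V$ with $\gamma_{p,V}\{M_F(\cdot,r)\le B\}\ge\delta$. Then for every $n\ge1$ the form $L_n$ is given by a kernel $\Phi^{(n)}\in\mathcal H_{\mathbb C,-p}^{\hat\otimes n}$, and*
$$|\Phi^{(n)}|_{-p}\le B\Big(\frac2{a_nr}\Big)^n.\tag{8}$$

*Proof.* Let $|L_n|_V$ be the Hilbert–Schmidt norm of the restriction of $L_n$ to $(V,|\cdot|_p)$. It increases with $V$. Given $V_0$, take $V$ as in the hypothesis. If $|L_n|_V\ne0$, define $t$ by $t^n|L_n|_V=Br^{-n}$. Then (3) and (4) give $\delta\le(1+n^{-1/2})G(2t)$, so $2t\ge a_n$. In either case,
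$$|L_n|_{V_0}\le|L_n|_V\le B\Big(\frac2{a_nr}\Big)^n .$$
Any $n$ vectors lie in some $V_0$. So $L_n$ is bounded for $|\cdot|_p$ and extends to $\mathcal H_p$. Finally, take an orthonormal basis of $\mathcal H_p$ inside $\mathcal N$, and let $V_0$ run through the spans of its initial segments. This gives (8). ∎

We come to the main result. By Lemma 7 it contains [9, Theorem 11].

**Theorem 9.** *A function $F:\mathcal N\to\mathbb C$ equals $S\Phi$ for some $\Phi\in(\mathcal N)^*$ if and only if it is a weak $U$-functional. If $F$ has the parameters $(p,\delta,C,K)$, with $\delta=G(a)$, then*
$$\Phi\in\Gamma_{-q}(\mathcal H_{-p})\quad\text{for every real $q$ with}\quad 2^q>\frac{8K}{a^2},\tag{9}$$
*and for these $q$,*
$$\|\Phi\|_{-p,-q}^2\le C^2\Big(1+e\sum_{n=1}^\infty\sqrt n\,\Big(\frac{8K}{2^qa_n^2}\Big)^n\Big)<\infty.\tag{10}$$

*Proof.* Necessity follows from (2) and Lemma 7.

Let $F$ be a weak $U$-functional. Put $\Phi^{(0)}=F(0)$. Letting $r\to0$ in (3) and (7) shows that $|\Phi^{(0)}|\le C$. For $n\ge1$, apply Lemma 8 with $r^2=n/(2K)$ and $B=Ce^{Kr^2}$. We obtain
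$$|\Phi^{(n)}|_{-p}^2\le C^2\Big(\frac{8eK}{n\,a_n^2}\Big)^n.$$
Since $n!\le e\sqrt n\,(n/e)^n$, the first inequality in (10) follows. The series converges for $2^q>8K/a^2$ because $a_n\to a$. Hence $\Phi=(\Phi^{(n)})$ lies in $\Gamma_{-q}(\mathcal H_{-p})\subset(\mathcal N)^*$.

For each $f\in\mathcal N$, the functions $S\Phi(\lambda f)$ and $F(\lambda f)$ are real analytic in $\lambda\in\mathbb R$ and have the same Taylor series at $0$. So they agree at $\lambda=1$. ∎

The range (9) is exact for every choice of $p$, $\delta$ and $K$. The extremal example is built from Chebyshev polynomials. They are made homogeneous by a quadratic form that is almost constant under the Gaussian measure.

**Theorem 10.** *Let $\dim\mathcal N=\infty$, $p\in\mathbb Z$, $\delta=G(a)\in(0,1)$ and $K>0$. There are $C>0$ and a weak $U$-functional $F$ with parameters $(p,\delta,C,K)$ such that $S^{-1}F\notin\Gamma_{-q}(\mathcal H_{-p})$ for $2^q\le8K/a^2$.*

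*Proof.* Choose $e_0,e_1,\ldots\in\mathcal N$ orthonormal in $\mathcal H_p$, and put $x_j=(f,e_j)_p$. Write the Chebyshev polynomial of degree $2m$ as $T_{2m}(y)=\sum_{k=0}^mc_{mk}y^{2k}$. We use the following standard facts:

- $\sum_k|c_{mk}|=|T_{2m}(i)|\le6^m$;
- $c_{mm}=2^{2m-1}$ for $m\ge1$;
- $|T_{2m}(y)|\le e^{2m\eta}$ for real $y$ with $|y|\le\cosh\eta$, $\eta\ge0$.

For an increasing sequence of positive integers $N_m$, set
$$Q_m=\frac1{N_m}\sum_{j=1}^{N_m}x_j^2,\qquad R_m=\sum_{k=0}^mc_{mk}\Big(\frac{x_0}a\Big)^{2k}Q_m^{\,m-k},\qquad F=\sum_{m=0}^\infty\frac{K^m}{m!}R_m.$$
If the $x_j$ are independent standard normal variables, then $Q_m\to1$ in every $L^s$, $s<\infty$, as $N_m\to\infty$. We can therefore choose the $N_m$ so that, for such variables,
$$\mathbb E\,|R_m-T_{2m}(x_0/a)|\le2^{-m}.\tag{11}$$
The polynomial $R_m$ is $2m$-homogeneous and satisfies
$$|R_m|\le6^m\max\big(|x_0|^2/a^2,\,|Q_m|\big)^m.\tag{12}$$
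Since $|x_0|^2$ and $|Q_m|$ are at most $|f|_p^2$, also for complex $f$, the function $F$ is entire on $\mathcal N_{\mathbb C}$.

We verify (7). For $r>0$ put $\eta=1/(2+2r^2)$. As $\eta\le\frac12$, there is $c>0$, depending only on $a$, with
$$G(a\cosh\eta)\ge\delta+2c\eta^2.$$
Choose $A>0$ such that $A^{-1}e^{-Kr^2/2}\le c\eta^2$ for all $r>0$.

Now fix $r$ and $V_0$, and let $V=V_0+\operatorname{span}(e_0,\dots,e_N)$. Under $\gamma_{p,V}$, the variables $x_0,\dots,x_N$ are independent and standard normal. Since $\dim V\le N+1+\dim V_0$, we can take $N$ so large that
$$\gamma_{p,V}\{|f|_p^2>2N\}\le c\eta^2,\qquad\sum_{m:\,N_m>N}\frac{(12Kr^2)^m}{m!}\le1.$$
By (11), the variable
$$D=\sum_{m:\,N_m\le N}\frac{(Kr^2)^m}{m!}\,|R_m-T_{2m}(x_0/a)|$$
has mean at most $e^{Kr^2/2}$. Hence $\gamma_{p,V}\{D>Ae^{Kr^2}\}\le c\eta^2$. So with probability at least $\delta$ we have simultaneously
$$|x_0|\le a\cosh\eta,\qquad D\le Ae^{Kr^2},\qquad|f|_p^2\le2N.$$
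On this event $x_0^2/a^2\le2$, and $Q_m\le2$ whenever $N_m>N$. For these $m$, (12) gives $|R_m|\le12^m$. Using $e^{2\eta}\le1+4\eta$, we conclude that on this event
$$M_F(f,r)\le\exp\big(Kr^2e^{2\eta}\big)+D+1\le(e^{2K}+A+1)\,e^{Kr^2}.$$
This is (7) with $C=e^{2K}+A+1$.

Finally let $\Phi=S^{-1}F$. At $f=e_0$ all $Q_m$ vanish, so for $m\ge1$,
$$|\Phi^{(2m)}|_{-p}\ge\frac{K^m}{m!}|R_m(e_0)|=\frac1{2\,m!}\Big(\frac{4K}{a^2}\Big)^m.$$
If $2^q\le8K/a^2$, it follows that
$$\|\Phi\|_{-p,-q}^2\ge\frac14\sum_{m\ge1}\binom{2m}m4^{-m}=\infty.\qquad∎$$

*Remark 1.* Theorem 9 also covers the localization in [9, Corollary 12]. Let $F$ be a $U$-functional satisfying (1), and let $\iota:\mathcal H_{p'}\to\mathcal H_p$ be Hilbert–Schmidt. That corollary gives $\Phi\in\Gamma_{-q}(\mathcal H_{-p'})$ for $2^q>2e^2K\|\iota\|_{\rm HS}^2$. Theorem 9 gives it for $2^q>8K\|\iota\|^2$, with the operator norm. (We claim no optimality for this special case.)

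To see this, let $\tau>\|\iota\|^2$ and $1/\tau<2\lambda<1/\|\iota\|^2$. If $s_j$ are the singular values of $\iota|_V$, then $s_j\le\|\iota\|$ and $\sum_j s_j^2\le\|\iota\|_{\rm HS}^2$. Therefore
$$\int e^{\lambda|f|_p^2}\,d\gamma_{p',V}=\prod_j(1-2\lambda s_j^2)^{-1/2}\le B,$$
with $B$ independent of $V$. For large $a$ we get $\gamma_{p',V}\{|f|_p^2>\tau a^2\}\le Be^{-\lambda\tau a^2}\le1-G(a)$. So $F$ has the parameters $(p',G(a),C,K\tau a^2)$, and (9) reads $2^q>8K\tau$.

*Remark 2.* One may also use complex directions in (7), distributed as $\zeta=(X+iY)/\sqrt2$ with $X,Y$ independent of law $\gamma_{p,V}$. The exact range is then $2^q>2K/b$, where $b=-\log(1-\delta)$. Indeed, Step 3 in the proof of Lemma 5, applied to the convex function $\big(1-s/((n+1)t^{2n})\big)_+$, gives
$$\mathbb P\big(|P(\zeta)|\le t^n|L|\big)\le\Big(1+\frac1n\Big)\Big(1-\exp\big(-(n+1)^{1/n}t^2\big)\Big).$$
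With this in place of (4), the proofs of Lemma 8 and Theorem 9 go through, with $a_n/2$ replaced by positive numbers tending to $\sqrt b$. The function $F=\exp(Kx_0^2/b)$ shows failure at the endpoint.

For measurable $F$ the constants $C$ and $K$ can be removed from the hypothesis altogether. Let $F$ be ray-analytic and Borel. By Lemma 2(b), all $P_n$ extend continuously to one space $\mathcal H_{p_0}$. For $f\in\mathcal H_{p_0}$ put
$$\sigma_F(f)=\tfrac12\limsup_{n\to\infty}\big(n!\,|P_n(f)|^2\big)^{1/n}\in[0,\infty].$$
By the classical coefficient formula, this is the type of $\sum_nP_n(f)z^n$ with respect to order $2$.

Call $p>p_0$ *admissible* if $\mathcal H_p\to\mathcal H_{p_0}$ is Hilbert–Schmidt. For such $p$, take an orthonormal basis $(e_j)\subset\mathcal N$ of $\mathcal H_p$ and independent standard normal variables $g_j$. The sums $X_d=\sum_{j\le d}g_je_j$ converge almost surely in $\mathcal H_{p_0}$. We denote the law of the limit by $\mu_p$.

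**Theorem 11.** *A ray-analytic Borel function $F$ equals $S\Phi$ for some $\Phi\in(\mathcal N)^*$ if and only if $\mu_p\{\sigma_F<\infty\}>0$ for some admissible $p$. If $\mu_p\{\sigma_F\le K\}\ge G(a)$ with $a>0$, then (9) holds.*

*Proof.* Let $F=S\Phi$ with $\Phi\in\Gamma_{-q}(\mathcal H_{-p_1})$ and $p_1\ge p_0$. Then $\sigma_F(f)\le2^{q-1}|f|_{p_1}^2$ on $\mathcal H_{p_1}$, and $\mu_p(\mathcal H_{p_1})=1$ for large $p$.

Conversely, fix an admissible $p$. Each $L_n$ is bounded on $\mathcal H_{p_0}$, hence Hilbert–Schmidt on $\mathcal H_p$. Call its kernel $\Phi^{(n)}$, and put $\Phi^{(0)}=F(0)$. Apply (4) to $X_d$ and let $d\to\infty$. Fatou's lemma gives
$$\mu_p\big\{|P_n|<t^n|\Phi^{(n)}|_{-p}\big\}\le(1+n^{-1/2})\,G(2t).\tag{13}$$

By hypothesis there are $K<\infty$ and $a>0$ with $\mu_p\{\sigma_F\le K\}\ge G(a)$. Let $K'>K$, and let $\rho>0$ be such that $n!\,|\Phi^{(n)}|_{-p}^2\ge\rho^n$ for infinitely many $n$. If $\sigma_F(f)\le K$, then $f$ belongs to the set in (13), with $t^2=2K'/\rho$, for all but finitely many of these $n$. A second use of Fatou's lemma gives $G(a)\le G(2t)$, that is, $\rho\le8K'/a^2$. Consequently,
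$$\limsup_{n\to\infty}\big(n!\,|\Phi^{(n)}|_{-p}^2\big)^{1/n}\le 8K/a^2 .$$
This proves (9), and $F=S\Phi$ follows as in Theorem 9. ∎

Two examples mark the limits of these results. In both, $\dim\mathcal N=\infty$.

**Example 12.** No single Borel probability measure $\nu$ on $\mathcal N$ itself can replace the measures $\mu_p$, even if finite type is required $\nu$-almost everywhere.

Indeed, $\nu$ is carried by an increasing union of compact sets $B_k$. An orthonormal sequence of $\mathcal H_{-k}$ tends to zero uniformly on $B_k$. So there is $\omega_k\in\mathcal N$ with $|\omega_k|_{-k}=k$ and $|\langle\omega_k,\cdot\rangle|\le1$ on $B_k$. Choose strictly increasing integers $n_k\ge k|\omega_k|_0^2$, and put
$$F(f)=\sum_{k\ge1}\frac{\langle\omega_k,f\rangle^{n_k}}{\sqrt{n_k!}}.$$
The $k$-th term is at most $(e|f|_0^2/k)^{n_k/2}$ in modulus, so $F$ is entire on $\mathcal H_{\mathbb C}$. Also $\sigma_F\le\frac12$ on $\bigcup_kB_k$. But $n_k!\,|\Phi^{(n_k)}|_{-p}^2\ge k^{2n_k}$ for $k\ge p$, so $F$ is not an $S$-transform.

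**Example 13.** For a *fixed* index $p$, condition (7) is sufficient but not necessary for membership in $\bigcup_q\Gamma_{-q}(\mathcal H_{-p})$. In this respect it differs from the moment criterion of [7].

With $x_j$ as in the proof of Theorem 10, let $F=\sum_{n\ge1}(n!)^{-1/4}x_1\cdots x_n$. Then $n!\,|\Phi^{(n)}|_{-p}^2=(n!)^{-1/2}$, so $\Phi\in\Gamma_{-q}(\mathcal H_{-p})$ for every real $q$. However, (7) and (3) would give
$$\mathbb P\big(|g_1\cdots g_n|\le C\,(n!)^{1/4}(2eK/n)^{n/2}\big)\ge\delta\quad\text{for all }n.$$
This contradicts the law of large numbers for $\log|g_j|$.

Since Theorem 9 allows negative $p$ and $q$, it also yields a version of [9, Theorem 15] for test functionals.

**Theorem 14.** *A function $F$ equals $S\varphi$ for some $\varphi\in(\mathcal N)$ if and only if for every $p\ge0$ there is $\delta\in(0,1)$ with the following property: for every $K>0$ there is $C>0$ such that $F$ is a weak $U$-functional with parameters $(-p,\delta,C,K)$.*

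*Proof.* Under this condition, Theorem 9 gives $S^{-1}F\in\Gamma_q(\mathcal H_p)$ whenever $2^{-q}>8K/a^2$. Since $K$ is arbitrary, this holds for all $p$ and $q$.

Conversely, let $\varphi\in(\mathcal N)$, and choose $p'$ such that $\iota:\mathcal H_{-p}\to\mathcal H_{-p'}$ is Hilbert–Schmidt. By (2),
$$|S\varphi(zf)|\le\|\varphi\|_{p',q}\exp\big(2^{-q-1}|z|^2|f|_{-p'}^2\big)$$
for every $q$. Lemma 7 gives the condition with $\delta=\frac12$ and $K=2^{-q}\|\iota\|_{\rm HS}^2$, which is arbitrarily small. ∎

## 4. Corollaries

The case $p=0$ of Theorems 9 and 10 shows that a quantile bound alone can force square integrability.

**Corollary 15.** *Let $F$ be a weak $U$-functional with parameters $(0,G(a),C,K)$. Then $S^{-1}F$ belongs to the space $\bigcup_q\Gamma_{-q}(\mathcal H)$ of regular generalized functionals of Potthoff and Timpel [14]. If $K<a^2/8$, then $S^{-1}F\in(L^2)$. If $\dim\mathcal N=\infty$, this can fail for $K=a^2/8$.*

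For the median, $a^2/8=0.0568\ldots$

We next weaken the growth hypotheses of [9, Theorems 16 and 17]. In both statements below, the good directions in (7) may be different for each member of the family.

**Theorem 16.** *A sequence $(\Phi_k)$ converges strongly in $(\mathcal N)^*$ if and only if*

1. *$(S\Phi_k(f))$ converges for every $f\in\mathcal N$, and*
2. *the $S\Phi_k$ are weak $U$-functionals with common parameters.*

*Proof.* By condition 2 and (10), the sequence is bounded in some $\Gamma_{-q}(\mathcal H_{-p})$ with $p,q\in\mathbb N_0$. The exponential vectors are total in $\Gamma_q(\mathcal H_p)$, so condition 1 gives weak convergence in $\Gamma_{-q}(\mathcal H_{-p})$. For suitable $p',q'$, the embedding of this space into $\Gamma_{-q'}(\mathcal H_{-p'})$ is Hilbert–Schmidt (see the proof of [9, Lemma 6]). The sequence therefore converges in norm there, and hence strongly in $(\mathcal N)^*$.

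Conversely, a convergent sequence satisfies condition 1. By the Banach–Steinhaus theorem it is equicontinuous on $(\mathcal N)$, so it is bounded in some $\Gamma_{-q}(\mathcal H_{-p})$. Now (2) and Lemma 7 give condition 2. ∎

**Theorem 17.** *Let $(\Lambda,\mathcal A,\nu)$ be a measure space. For $\lambda\in\Lambda$, let $F_\lambda$ be a weak $U$-functional with parameters $(p,G(a),C_\lambda,K)$. Assume that*

1. *$\lambda\mapsto F_\lambda(f)$ is measurable for every $f\in\mathcal N$, and*
2. *$\lambda\mapsto C_\lambda$ is $\nu$-integrable.*

*Then $\lambda\mapsto S^{-1}F_\lambda$ is Bochner integrable in $\Gamma_{-q}(\mathcal H_{-p})$ whenever $2^q>8K/a^2$. Its integral has the $S$-transform $\int_\Lambda F_\lambda\,d\nu(\lambda)$.*

*Proof.* Condition 1 and the totality of the exponential vectors give weak measurability. The space is separable, so Pettis' theorem gives strong measurability. By (10), $\|S^{-1}F_\lambda\|_{-p,-q}$ is at most a fixed multiple of $C_\lambda$, which proves Bochner integrability. By (2), the map $\Phi\mapsto S\Phi(f)$ is a bounded linear functional, so it commutes with the integral. ∎
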